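\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{Exponential Lifetimes for Vortices in an Attractive Condensate: Theory and Proof for the 3D Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vortices of the three-dimensional attractive Gross-Pitaevskii equation have been proposed, on numerical evidence, as long-lived solitons. They do not minimize the energy, so the usual proof of stability does not apply. We estimate their lifetime rigorously, for all small perturbations in the energy space, at weak coupling $g<0$ in an axisymmetric harmonic trap with rational frequency ratio. The isotropic trap is included. We prove that (1) a perturbation of size $\delta$ of the unit vortex stays of size $O(\delta)$ for a time $\delta^{-c/|g|}$; (2) vortex arrays with arbitrarily large total charge persist for a time $e^{c/|g|}$; and (3) each axisymmetric vortex of charge $n\ge2$ on the lowest branch has a lifetime of exact order $|g|^{-1}\log(1/\delta)$. The long lifetimes come from an almost conserved quantity, which we construct from the logarithm of the period map of the trap.
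\end{abstract}

\section{Introduction}

A localized wave with attractive self-interaction tends to split or collapse, and it has long been asked whether a phase winding can make it durable. Li \cite{Li} recently based a model of ball lightning on this idea. The central claim of that model is that vortices of the trapped, attractive, three-dimensional Gross-Pitaevskii equation are long-lived because of their topological charge, and that the protection grows with the charge. The evidence is a simulation over ten time units.

Earlier work on these vortices is of three kinds. Numerical studies \cite{SU,MMML,MLMM} find that the unit vortex has no growing linear mode at weak attraction and that higher charges are unstable. However, spectral stability need not imply nonlinear stability \cite{CM}. Variational studies show that an attractive gas prefers a vortex-free state, even at fixed angular momentum \cite{WGS,GLY}; see \cite{SPTV} for a recent two-dimensional study. Energy minimization therefore gives no lifetime. Finally, G\'erard, Germain and Thomann \cite{GGT} proved that the unit vortex is stable, and that higher charges are unstable, in the lowest Landau level equation. That equation is a first-order average of the true dynamics \cite{GHT}, and first-order averaging controls only times of order $1/|g|$, up to logarithms. We know of no earlier nonlinear stability estimate for these vortices in the full attractive equation on longer times.

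Our approach follows an idea of Bambusi and Nekhoroshev \cite{BN,Bambusi}: when the linear flow is periodic, extrema of the averaged interaction should survive for exponentially long times. We combine it with the approximation of a near-identity map by a flow \cite{Neishtadt,BG}, using the logarithmic series of Gelfreich and Vieiro \cite{GV}. Two further steps are needed here. The cubic term is unbounded on the three-dimensional energy space, so we work with the period map, which is analytic there. We also truncate the logarithm by Taylor degree about the vortex itself. This makes the error a power of order $1/|g|$ of the perturbation.

We obtain three results. First, the unit vortex is orbitally stable for a time $\delta^{-c/|g|}$, where $\delta$ is the size of the perturbation (Theorem~\ref{thm:unit}). Second, the averaged interaction is almost conserved for a time $e^{c/|g|}$ along every solution in a given ball of the energy space (Theorem~\ref{thm:adiabatic}). This yields long-lived attractive states of arbitrarily large total charge (Theorem~\ref{thm:array}). Third, the axisymmetric vortices of charge $n\geq2$ are short-lived (Theorem~\ref{thm:multi}), so a larger charge does not give more protection.

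\section{Theoretical Model}

\subsection{Equation and Conserved Quantities}

In cylindrical coordinates $(r,\theta,z)$ and oscillator units, the equation is
\begin{equation}\label{gp}
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad
H=-\tfrac12\nabla^2+\tfrac12(r^2+\lambda^2z^2)-1-\tfrac\lambda2 .
\end{equation}
We fix a rational $\lambda>0$; the trap of \cite{Li} has $\lambda=1$. We take $g<0$ and normalize the mass to $\|\psi\|_2=1$, which absorbs the particle number into $g$. Constants $c,C>0$ may depend on $\lambda$ and on the parameters fixed in each statement. They never depend on $g$, $\delta$ or $t$.

Write $\ip uv=\int\bar uv$ and $L=-i\partial_\theta$. The energy space and its symplectic form are
\[
\Sigma=\{u\in H^1(\R^3):|x|u\in L^2\},\qquad
\|u\|^2=\ip u{(H+1)u},\qquad \omega(u,v)=2\im\ip uv .
\]
The space $\Sigma$ embeds compactly in $L^2$ and $L^4$. Equation \eqref{gp} is locally well posed in $\Sigma$, and solutions continue as long as their norm is bounded. It conserves the mass, the angular momentum $\ip\psi{L\psi}$ and the energy
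\[
E(\psi)=\ip\psi{H\psi}+gU(\psi),\qquad U(\psi)=\tfrac12\int|\psi|^4 ;
\]
see \cite[Sec.~9.2]{Caz} and \cite{AMS}. Since $0\le U\le C\|\psi\|^4$, conservation and a continuity argument give, for $|g|$ small depending on $B$,
\begin{equation}\label{apriori}
\|\psi(0)\|\le B\quad\Longrightarrow\quad\|\psi(t)\|\le B+1\quad\text{for all }t .
\end{equation}

\subsection{Lowest Landau Level and Averaged Interaction}

The joint eigenvalues of $(H,L)$ are $(j+k+\lambda l,\ j-k)$, with integers $j,k,l\ge0$. Hence $e^{-iTH}=I$, where $T$ is $2\pi$ times the denominator of $\lambda$. The operator $K=H-L$ is nonnegative. Its kernel is the lowest Landau level $\cE$, with orthonormal basis
\[
\varphi_k=\frac{\zeta^ke^{-r^2/2}}{\sqrt{\pi k!}}\,\chi(z),\qquad
\zeta=re^{i\theta},\qquad \chi(z)=(\lambda/\pi)^{1/4}e^{-\lambda z^2/2}.
\]
We have $H\varphi_k=L\varphi_k=k\varphi_k$, and $K\ge\min(2,\lambda)$ on $\cE^\perp$. With $\beta=\sqrt\lambda\,(2\pi)^{-3/2}$, Gaussian integration gives
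\begin{equation}\label{overlap}
\int\bar\varphi_{i}\bar\varphi_{j}\varphi_k\varphi_l
=\frac{\beta\,(k+l)!}{2^{k+l}\sqrt{i!\,j!\,k!\,l!}}\qquad(i+j=k+l).
\end{equation}

The averaged interaction and its gradient are
\[
R(u)=\frac1T\int_0^TU(e^{-itH}u)\,dt,\qquad
N(u)=\frac1T\int_0^Te^{itH}\bigl(|e^{-itH}u|^2e^{-itH}u\bigr)\,dt .
\]
They satisfy $dR(u)w=\omega(-iN(u),w)$. The functional $R$ is invariant under phases, rotations about the axis and the linear flow. On $\cE$ the linear flow is a rotation, so $R=U$ there.

\subsection{Vortex States and Vortex Arrays}

Fix $n\ge1$; negative charges follow by reflection. Put
\[
Y_n=\{w\in\Sigma:\ip{\varphi_n}w=0\},\qquad
\sigma(w)=(1-\|w\|_2^2)^{1/2}\varphi_n+w .
\]
We solve $(H-\nu)u+g|u|^2u=0$ with $u=\sigma(w)$, among functions equal to $e^{in\theta}$ times a real function of $(r,z)$. In this class $n$ is a simple isolated eigenvalue of $H$. The derivative of the equation at $(g,w,\nu)=(0,0,n)$ is $(w',\nu')\mapsto(H-n)w'-\nu'\varphi_n$, which is an isomorphism onto the dual class. The implicit function theorem gives a locally unique branch, analytic in $g$:
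\[
u_{n,g}=\sigma(w_g),\qquad \|w_g\|=O(g),\qquad Lu_{n,g}=nu_{n,g}.
\]
This is the \emph{vortex of charge $n$}. It generates the solution $e^{-i\nu t}u_{n,g}$.

For $\mu>0$, let $\cG_\mu$ be the set of minimizers of
\begin{equation}\label{Imu}
I_\mu=\inf\bigl\{U(u)+\mu\ip u{Hu}:\ u\in\cE\cap\Sigma,\ \|u\|_2=1\bigr\}.
\end{equation}
These \emph{vortex arrays} are the familiar ground states of a rapidly rotating \emph{repulsive} gas \cite{BR,ABN}. Each has the form $\Theta(\zeta)e^{-r^2/2}\chi(z)$ with $\Theta$ entire, and each zero of $\Theta$ is a straight vortex line.

\subsection{Topological Charge and Lifetime}

Functions in $\Sigma$ need not be continuous, so the charge needs a definition. Let $\Gamma$ be a compact rectangle in the half-plane $\{(r,z):r>0\}$. Each point of $\Gamma$ labels a circle around the axis. We say that $\psi$ \emph{carries charge $Q$ on $\Gamma$} if, on a set of circles filling at least nine tenths of the area of $\Gamma$, it is continuous, nowhere zero and has winding number $Q$.

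\begin{lemma}\label{lem:charge}
Let $u\in\Sigma$ be continuous and nowhere zero on the solid ring over $\Gamma$, with winding number $Q$. Then every $\psi$ close enough to $u$ in $\Sigma$ carries charge $Q$ on $\Gamma$.
\end{lemma}

\begin{proof}
The restriction of $\psi$ to almost every circle is in $H^1$. The one-dimensional Sobolev inequality gives $\int_\Gamma\sup_\theta|\psi-u|^2\,dr\,dz\le C\|\psi-u\|^2$. By Chebyshev's inequality, $\sup_\theta|\psi-u|<\min|u|$ outside a set of area $O(\|\psi-u\|^2)$. On the remaining circles the straight homotopy from $u$ to $\psi$ has no zero.
\end{proof}

We measure the distance to a vortex by $d_n(\psi)=\inf_\alpha\|\psi-e^{i\alpha}u_{n,g}\|$. Given a tolerance $\eta>0$, the \emph{lifetime} $\tau_n(\delta)$ is the infimum of the times $t\geq0$ at which $d_n(\psi(t))\ge\eta$, over all unit-mass solutions with $d_n(\psi(0))\le\delta$.

\section{Analytical Methods}

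\subsection{The Period Map}

The norm of a homogeneous polynomial $p_k$ between real Banach spaces is taken to be that of its symmetric $k$-linear form. For a power series $p=\sum p_k$ we put $|p|_\rho=\sum_k\|p_k\|\rho^k$. A map is analytic if near each point it is the sum of such a series with $|p|_\rho<\infty$ for some $\rho>0$.

\begin{lemma}\label{lem:flow}
There is $C_0$ such that, if $C_0|g|\|u\|^2<1$, the solution of \eqref{gp} with datum $u$ is
\[
S_g^t(u)=e^{-itH}u+\sum_{k\ge1}g^kP_k^t(u),\qquad 0\le t\le T .
\]
Here $P^t_k:\Sigma\to\Sigma$ is a homogeneous polynomial of degree $2k+1$ and norm at most $C_0^k$. Moreover $P_1^T=-iTN$, and $S_g^t$ preserves $\omega$.
\end{lemma}

The proof is in Appendix~\ref{app:flow}. Thus, on any fixed ball and for small $g$, the maps $S^t_g$ with $0\le t\le T$ are uniformly Lipschitz and equal $e^{-itH}+O(g)$. In particular, $S_g^T$ is close to the identity.

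\subsection{Construction of an Almost Conserved Quantity}

\begin{proposition}\label{prop:log}
Let $Y$ be a real Banach space with an antisymmetric bilinear form $\omega$ such that $|\omega(v,w)|\le2\|v\|\|w\|$. Let $\Phi=\id+f$ preserve $\omega$ near $0$, with $f(0)=0$ and $|f|_\rho\le a\rho$ for some $0<a\le\frac14$. Put
\[
m=\Bigl\lfloor\frac1{4a}\Bigr\rfloor,\qquad h_f(v)=\int_0^1\omega(f(sv),v)\,ds .
\]
Then there is a real polynomial $h$, with no constant or linear term, such that
\begin{align}
|h(\Phi(v))-h(v)|&\le2a\rho^2\,(\|v\|/\rho)^{m+2}\qquad(\|v\|\le\rho),\label{drift}\\
|h-h_f|_{\rho/2}&\le4a^2\rho^2 .\label{close}
\end{align}
\end{proposition}

The proof is in Appendix~\ref{app:log}. We apply the proposition twice, once at the vortex and once at $\psi=0$.

\subsection{Removal of the Phase}

A unit-mass function $\psi$ with $\ip{\varphi_n}\psi\ne0$ can be written uniquely as $e^{i\alpha}\sigma(w)$. We write $w=\pr(\psi)$. The map $\pr$ is analytic and phase invariant. Hence $d_n(\psi)$ is comparable to $\|\pr(\psi)-w_g\|$ when either is small, uniformly in small $g$.

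In the coordinates $(\alpha,w)$, the restriction of $\omega$ to the unit-mass sphere is just $\omega$ on $Y_n$. Indeed, $\omega(i\psi,\xi)=-2\re\ip\psi\xi$ vanishes when $\xi$ is tangent to the sphere. Also, $\omega(b_1\varphi_n+w_1,b_2\varphi_n+w_2)=\omega(w_1,w_2)$ for real $b_1,b_2$.

The reduced period map $\pr\circ S_g^T\circ\sigma$ therefore preserves $\omega$ on $Y_n$. It fixes $w_g$ and is jointly analytic in $(g,w)$ near $(0,0)$. Its expansion is $w+gT\,\Xi(w)+O(g^2)$, where $\Xi$ is the projection of the tangent field $-iN$. Thus
\begin{equation}\label{Xi}
\omega(\Xi(w),w')=d(R\circ\sigma)(w)\,w' .
\end{equation}
Center the map at the vortex by setting
\[
f_g(v)=\pr\bigl(S_g^T(\sigma(w_g+v))\bigr)-w_g-v .
\]
This is jointly analytic in $(g,v)$ and vanishes when $g=0$ or $v=0$. So there are fixed $\rho,C_1>0$ such that, for small $g$,
\begin{equation}\label{fg}
f_g(0)=0,\qquad |f_g|_\rho\le C_1|g|\rho,\qquad |f_g-gT\,\Xi|_\rho\le Cg^2 .
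\end{equation}
In particular $\Xi(0)=0$, and $\|f_g(v)\|\le C_1|g|\|v\|$ for $\|v\|\le\rho$. Along a solution near the vortex, the points $v_j=\pr(\psi(jT))-w_g$ satisfy
\begin{equation}\label{iter}
v_{j+1}=v_j+f_g(v_j).
\end{equation}

\subsection{Second Variation}

Let $V_n=\int|\varphi_n|^4$ and $w_t=e^{-it(H-n)}w$. Expansion gives $R(\sigma(w))=R(\varphi_n)+q_n(w)+O(\|w\|^3)$, where
\[
q_n(w)=\frac1T\int_0^T\!\!\int\Bigl(2|\varphi_n|^2|w_t|^2+\re(\bar\varphi_n^2w_t^2)\Bigr)dx\,dt-V_n\|w\|_2^2 .
\]
The first and last terms together equal $\ip w{Ww}$. The operator $W$ is bounded and self-adjoint on $L^2$ and commutes with $H$ and $L$. It therefore preserves each line $\mathbb C\varphi_k$, and also $\cE^\perp$.

The middle term couples two joint eigenvectors only if their $H$-eigenvalues sum to $2n$ and their $L$-eigenvalues sum to $2n$. Their $K$-eigenvalues then sum to zero, so both lie in $\cE$. With $c_k=\ip{\varphi_k}w$, formula \eqref{overlap} gives
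\begin{equation}\label{qn}
q_n(w)=\ip w{Ww}+\re\sum_{k+l=2n}B_{kl}c_kc_l,\qquad
B_{kl}=\frac{\beta\,(2n)!}{4^nn!\sqrt{k!\,l!}},
\end{equation}
and $W\varphi_k=W_k\varphi_k$, where
\[
W_k=\frac{2\beta}{2^{n+k}}\binom{n+k}{n}-V_n,\qquad V_n=\frac\beta{4^n}\binom{2n}n .
\]
The restriction of $q_n$ to $\cE$ is known \cite{GGT}. The next lemma extends the positivity found there to the whole energy space.

\begin{lemma}\label{lem:coercive}
There are $A,c>0$ such that, for all $w\in Y_1$,
\[
q_1(w)+\tfrac\beta8\ip w{(L-1)w}+A\ip w{Kw}\ge c\|w\|^2 .
\]
\end{lemma}

\begin{proof}
The form splits along $\cE\oplus\cE^\perp$. On $\cE$ it equals $\beta$ times
\[
\tfrac38\bigl(|c_0|^2+|c_2|^2\bigr)+\tfrac1{\sqrt2}\re(c_0c_2)
+\sum_{k\ge3}\Bigl(\frac{k+1}{2^k}+\frac{k-5}8\Bigr)|c_k|^2 .
\]
The first two terms form a positive definite form, because $\frac38>\frac1{2\sqrt2}$. The coefficients in the sum are $\frac14$ for $k=3$ and $\frac3{16}$ for $k=4$. They are positive for $k\ge5$ and asymptotic to $k/8$. This controls $\|w\|^2=\sum(k+1)|c_k|^2$.

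On $\cE^\perp$ we use $L-1=(H+1)-2-K$. The form is then at least
\[
\tfrac\beta8\|w\|^2-C\|w\|_2^2+\bigl(A-\tfrac\beta8\bigr)\ip w{Kw}.
\]
Since $K\ge\min(2,\lambda)$ there, a large $A$ suffices.
\end{proof}

\section{Results and Analysis}

\subsection{Lifetime of the Unit Vortex}

\begin{theorem}\label{thm:unit}
There are $g_0,\delta_0,c,C>0$ with the following property. Let $-g_0\le g<0$ and $0<\delta\le\delta_0$. Every unit-mass solution of \eqref{gp} with $d_1(\psi(0))\le\delta$ satisfies
\[
d_1(\psi(t))\le C\delta\qquad\text{for}\quad 0\le t\le\delta^{-c/|g|}.
\]
Given a rectangle $\Gamma$, one can choose $g_0,\delta_0$ so that $\psi(t)$ carries charge $1$ on $\Gamma$ at all these times.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:log} to $\id+f_g$ on $Y_1$, with $a=C_1|g|$. Then $m\ge c/|g|$. Put $J=h/(gT)$. By \eqref{Xi}, \eqref{fg} and \eqref{close},
\begin{equation}\label{J}
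\bigl|J-(R\circ\sigma-R(\varphi_1))\bigr|_{\rho/2}\le C|g| .
\end{equation}
For $u=\sigma(w_g+v)$ define
\[
F(v)=J(v)+\tfrac\beta8\bigl(\ip u{Lu}-1\bigr)
+A\bigl(E(u)-\ip u{Lu}-E(u_{1,g})+1\bigr).
\]
Each of the three terms vanishes to second order at $v=0$. For $J$ this is part of Proposition~\ref{prop:log}. For the other two, it holds because $u_{1,g}$ is a critical point of both the energy and the angular momentum at fixed mass. We also have
\[
\ip u{Lu}-1=\ip v{(L-1)v},\qquad
E(u)-\ip u{Lu}=\ip{w_g+v}{K(w_g+v)}+gU(u).
\]
By \eqref{J}, the quadratic part of $F$ is the form of Lemma~\ref{lem:coercive} plus $O(g)\|v\|^2$. The higher terms are $O(\|v\|^3)$, uniformly in $g$. So there are constants $c_2,C_2$ and $\rho_1\le\rho/2$, independent of small $g$, such that
\begin{equation}\label{sandwich}
c_2\|v\|^2\le F(v)\le C_2\|v\|^2\qquad(\|v\|\le\rho_1).
\end{equation}
The last two terms of $F$ are exactly conserved. Thus \eqref{drift} and \eqref{iter} give
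\begin{equation}\label{step}
|F(v_{j+1})-F(v_j)|\le C(\|v_j\|/\rho)^{m+2}.
\end{equation}

Initially $\|v_0\|\le C_3\delta$. Put $M=C_3(2C_2/c_2)^{1/2}$. Take $\delta_0$ so small that $2M\delta\le\rho_1$ and $M\delta/\rho\le\delta^{1/2}$ for $\delta\le\delta_0$. Suppose that $j\le\delta^{-m/4}$ and that $\|v_i\|\le M\delta$ for all $i<j$. Then $\|v_j\|\le2M\delta\le\rho_1$, and \eqref{sandwich} and \eqref{step} give
\[
c_2\|v_j\|^2\le C_2C_3^2\delta^2+Cj(M\delta/\rho)^{m+2}
\le\delta^2\bigl(C_2C_3^2+C(M/\rho)^2\delta^{m/4}\bigr).
\]
For small $\delta_0$ the right side is at most $2C_2C_3^2\delta^2=c_2M^2\delta^2$. By induction, $\|v_j\|\le M\delta$ for all $j\le\delta^{-m/4}$.

Between multiples of $T$, the flow is uniformly Lipschitz and preserves the orbit of $u_{1,g}$. This proves the estimate for $t\le T\delta^{-m/4}$, and hence for $t\le\delta^{-c/|g|}$. At these times $\psi(t)$ is within $C(\delta+|g|)$ of a phase multiple of $\varphi_1$. Lemma~\ref{lem:charge} gives the last assertion.
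\end{proof}

For fixed $\delta$, the lifetime is at least exponential in $1/|g|$. For fixed $g$, we may let $\delta\to0$ at any fixed time. This shows that the linearized flow on mass-preserving perturbations is bounded, modulo phase, uniformly for all $t\ge0$. It proves, at weak coupling, the linear stability seen numerically in \cite{MMML,MLMM}.

Perturbations that change the mass are also covered. Rescaling them to unit mass changes $g$ by a factor $1+O(\delta)$, and $u_{1,g}$ is Lipschitz in $g$.

\subsection{An Adiabatic Invariant for General Data}

\begin{theorem}\label{thm:adiabatic}
For every $B>0$ there are $g_0,c,C>0$ such that, if $-g_0\le g<0$ and $\|\psi(0)\|\le B$, then
\[
|R(\psi(t))-R(\psi(0))|\le C|g|\qquad\text{for}\quad0\le t\le e^{c/|g|}.
\]
\end{theorem}

\begin{proof}
Take $Y=\Sigma$, $\rho=2(B+1)$ and $f=S_g^T-\id$. Lemma~\ref{lem:flow} gives $|f|_\rho\le C|g|\rho$ and $|f+igTN|_\rho\le Cg^2$. Apply Proposition~\ref{prop:log} with $a=C|g|$, so that $m\ge c/|g|$. By \eqref{close}, the function $J=h/(gT)$ equals $R+O(g)$ on the ball of radius $\rho/2$.

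The solution stays in this ball by \eqref{apriori}. By \eqref{drift}, $J$ changes by at most $C2^{-m}$ in each period. Over $2^{m/2}$ periods it changes by at most $C2^{-m/2}\le C|g|$. Finally, $\psi(jT+t)=e^{-itH}\psi(jT)+O(g)$ for $0\le t\le T$. Since $R$ is invariant under the linear flow and Lipschitz on balls, the estimate extends to all intermediate times.
\end{proof}

\subsection{Long-Lived States of Arbitrarily Large Charge}

\begin{theorem}\label{thm:array}
The set $\cG_\mu$ is nonempty and compact in $\Sigma$ for every $\mu>0$.
\begin{enumerate}
\item[(a)] For all $\mu,\eta>0$ there are $\delta,g_0,c>0$ with the following property. If $-g_0\le g<0$, every unit-mass solution with $\dist(\psi(0),\cG_\mu)\le\delta$ satisfies
\[
\dist(\psi(t),\cG_\mu)\le\eta\qquad\text{for}\quad0\le t\le e^{c/|g|}.
\]
\item[(b)] There are $b,D,\mu_0>0$, depending only on $\lambda$, with the following property. Let $\mu\le\mu_0$ and let $\eta$ be small enough depending on $\mu$. At each of these times, $\psi(t)$ carries a charge $Q\ge b\mu^{-1/2}$ on one of finitely many fixed rectangles contained in $\{r\le2D\mu^{-1/4}\}$.
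\end{enumerate}
\end{theorem}

\begin{proof}
For unit-mass $u\in\Sigma$, put
\[
\Delta(u)=\ip u{Ku}+\bigl|R(u)+\mu\ip u{Hu}-I_\mu\bigr| .
\]
We claim that any sequence with $\Delta(u_j)\to0$ has a subsequence converging in $\Sigma$ to an element of $\cG_\mu$.

Since $R\ge0$, the sequence is bounded. Pass to a weak limit $u$. By the compact embeddings, $\|u\|_2=1$ and $e^{-itH}u_j\to e^{-itH}u$ in $L^4$ for each $t$. Dominated convergence gives $R(u_j)\to R(u)$. Weak lower semicontinuity gives $\ip u{Ku}=0$, so $u\in\cE$. It also gives
\[
I_\mu\le R(u)+\mu\ip u{Hu}\le\lim_j\bigl(R(u_j)+\mu\ip{u_j}{Hu_j}\bigr)=I_\mu .
\]
Thus $u\in\cG_\mu$ and $\|u_j\|\to\|u\|$, which proves the claim.

The claim shows that $\cG_\mu$ is nonempty and compact. It also provides $\epsilon>0$ such that $\Delta(u)\le\epsilon$ implies $\dist(u,\cG_\mu)\le\eta$.

To prove (a), note that $\Delta$ vanishes on $\cG_\mu$ and is Lipschitz on balls. So $\Delta(\psi(0))\le C\delta$. The quantities
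\[
\ip\psi{H\psi}=E-gU,\qquad \ip\psi{K\psi}=E-\ip\psi{L\psi}-gU
\]
change by $O(g)$ for all time, by \eqref{apriori}. By Theorem~\ref{thm:adiabatic}, $R$ changes by $O(g)$ for $t\le e^{c/|g|}$. Hence $\Delta(\psi(t))\le C(\delta+|g|)\le\epsilon$ when $\delta$ and $g_0$ are small.

To prove (b), we use Lemma~\ref{lem:zeros} in Appendix~\ref{app:zeros}. It says that each $u\in\cG_\mu$ has at least $b\mu^{-1/2}$ zeros in the disc $|\zeta|\le D\mu^{-1/4}$. Choose a zero-free annulus between this radius and twice this radius. Together with $|z|\le1$, it defines a rectangle $\Gamma_u$. By the argument principle, the winding number of $u$ there is at least $b\mu^{-1/2}$. Lemma~\ref{lem:charge} gives an open neighborhood of $u$ whose elements carry the same charge on $\Gamma_u$. Finitely many such neighborhoods cover $\cG_\mu$, and therefore cover its closed $\eta$-neighborhood for small $\eta$.
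\end{proof}

Thus, for every integer $n$, there is an open set of unit-mass data, independent of $g$, whose solutions keep a charge of at least $n$ for an exponentially long time.

\subsection{Dependence on the Core Charge}

\begin{theorem}\label{thm:multi}
For each $n\ge2$ there are $\eta,g_0,\delta_0,c,C>0$ such that, for $-g_0\le g<0$ and $0<\delta\le\delta_0$,
\[
\frac c{|g|}\log\frac1\delta\le\tau_n(\delta)\le\frac C{|g|}\log\frac1\delta .
\]
In particular, $u_{n,g}$ is orbitally unstable.
\end{theorem}

\begin{proof}
By \eqref{fg} and \eqref{iter}, $\|v_j\|\le(1+C_1|g|)^j\|v_0\|$ while the solution stays near the vortex. This gives the lower bound for any fixed small $\eta$, once $\delta_0$ is small.

For the upper bound, put $\cA=-D\Xi(0)$. Since $g<0$,
\begin{equation}\label{lin}
v_{j+1}=v_j+|g|T\bigl(\cA v_j+O((|g|+\|v_j\|)\|v_j\|)\bigr).
\end{equation}
Let $Y'$ be the span of the $\varphi_k$ with $0\le k\le2n$ and $k\ne n$. Let $Y''$ be its orthogonal complement in $Y_n$. By \eqref{Xi} and \eqref{qn}, $\cA$ preserves both spaces. On $Y''$ it equals $iW$, which is skew-adjoint in $\Sigma$ because $W$ commutes with $H$. On $Y'$ it acts by $c_k\mapsto i(W_kc_k+B_{k,2n-k}\bar c_{2n-k})$.

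As in \cite{GGT}, consider the pair $(c_{n-2},\bar c_{n+2})$. On it, $\cA$ acts by the matrix
\[
i\begin{pmatrix}W_{n-2}&B\\-B&-W_{n+2}\end{pmatrix},\qquad
B=B_{n-2,n+2}=V_n\sqrt{\frac{n(n-1)}{(n+1)(n+2)}} .
\]
Put $s=\frac12(W_{n-2}+W_{n+2})=V_n\bigl(\frac{2n+1}{2n+4}-\frac1{2n-1}\bigr)$. Then
\[
B^2-s^2=V_n^2\,\frac{8n^3+52n^2-53n-25}{4(n+1)(n+2)^2(2n-1)^2}>0\qquad(n\ge2).
\]
So $\cA$ has eigenvalues with real parts $\pm\sqrt{B^2-s^2}$.

Let $Y_+\subset Y'$ be the real invariant subspace belonging to the eigenvalues with positive real part. Let $4\kappa>0$ be the smallest of these real parts. Let $Y_-$ be the sum of $Y''$ and the complementary invariant subspace of $Y'$. Since $Y'$ is finite dimensional, there is an equivalent real inner product, with norm $|\cdot|$, for which $Y_+\perp Y_-$ and
\[
(\cA v_+,v_+)\ge3\kappa|v_+|^2,\qquad(\cA v_-,v_-)\le\kappa|v_-|^2 .
\]
Put $\Lambda(v)=|v_+|^2-|v_-|^2$. Equation \eqref{lin} gives
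\[
\Lambda(v_{j+1})\ge\Lambda(v_j)+2|g|T\Bigl(2\kappa\Lambda(v_j)+\bigl(\kappa-C|g|-C|v_j|\bigr)|v_j|^2\Bigr).
\]
For small $g_0$ and $\eta$, this is at least $(1+4\kappa|g|T)\Lambda(v_j)$ as long as $d_n(\psi(jT))<\eta$. Choose $v_0\in Y_+$ with $|v_0|=c\delta$, so that $d_n(\psi(0))\le\delta$. Then $\Lambda(v_j)\ge c^2\delta^2(1+4\kappa|g|T)^j$ until the solution leaves the $\eta$-neighborhood. Since $\Lambda$ is bounded on that neighborhood, the solution leaves within $C|g|^{-1}\log(1/\delta)$ periods.
\end{proof}

\section{Discussion}

\subsection{Comparison with Earlier Results}

Table~\ref{tab} compares the available stability statements. The finite-dimensional computations in Lemma~\ref{lem:coercive} and Theorem~\ref{thm:multi} go back to the lowest Landau level analysis of \cite{GGT}. It is also well known that changing the sign of $g$ only reverses time in that model. What is new is the control of the full three-dimensional equation, in its energy space, on the time scales of Theorems~\ref{thm:unit}--\ref{thm:array}.

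\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.7cm}p{3.1cm}p{4cm}p{3.6cm}}
\toprule
\textbf{Work}&\textbf{Method}&\textbf{Unit vortex}&\textbf{Larger charge}\\
\midrule
Li \cite{Li}&Simulation&Persists for $t\le10$&Claimed to be better protected\\
Mihalache et al.\ \cite{MMML}&Numerical spectra and simulation&Linearly stable below a critical norm&Axisymmetric states unstable\\
G\'erard et al.\ \cite{GGT}&Proof for the averaged model&Stable in that model&Axisymmetric states unstable in that model\\
This work&Proof for the full equation at weak coupling&Stable for a time $\delta^{-c/|g|}$&Axisymmetric states unstable; arrays last $e^{c/|g|}$\\
\bottomrule
\end{tabular}
\caption{Stability results for trapped vortices with attractive interactions}\label{tab}
\end{table}

\subsection{Analysis of the Stabilizing Mechanism}

\textbf{No topological barrier.} The unit-mass sphere of $\Sigma$ is connected. It therefore carries no nonconstant continuous integer-valued invariant. In our theorems the charge persists as a consequence of stability.

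\textbf{No energy barrier.} The states $\sigma(w_g+s(\varphi_0+\varphi_2))$, with $s$ small and real, have the same mass and angular momentum as $u_{1,g}$. Their energy exceeds that of the vortex by
\[
s^2\Bigl(g\beta\bigl(\tfrac34+\tfrac1{\sqrt2}\bigr)+O(g^2)\Bigr)+O(s^3),
\]
which is negative. Perturbations with $L=1$ and $K>0$ raise the energy. The unit vortex is thus a saddle, even at fixed angular momentum.

\textbf{Separation of time scales.} To decay, the vortex must pass energy from slow modes in $\cE$ to fast modes outside it. The almost conserved quantity $J$ blocks this exchange up to Taylor degree $c/|g|$.

\subsection{Limitations and Extensions}

The results have five limitations.
\begin{enumerate}
\item The threshold $g_0$ is not computed. We do not claim to reach the parameter values of \cite{Li} or the numerical stability boundary of \cite{MMML}.
\item The frequency ratio $\lambda$ must be rational, and the constants depend on it.
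\item The long lifetimes are lower bounds. Whether the unit vortex is stable for all time remains open.
\item Theorem~\ref{thm:array} keeps the solution near the set $\cG_\mu$, which is not known to be a single symmetry orbit.
\item The model is conservative and trapped. We make no claim about dissipation, penetration of barriers or atmospheric ball lightning.
\end{enumerate}
Irrational traps and explicit values of $g_0$ are the natural next questions.

\section{Conclusion}

We have proved lifetime estimates for vortices of the weakly attractive three-dimensional Gross-Pitaevskii equation.
\begin{enumerate}
\item Unit charge: although the vortex is an energy saddle, perturbations of size $\delta$ stay $O(\delta)$ for a time $\delta^{-c/|g|}$.
\item Large total charge: the vortex arrays of the repulsive gas persist under attraction for a time $e^{c/|g|}$.
\item Multiply charged cores: the vortices $u_{n,g}$ with $n\ge2$ last only a time of order $|g|^{-1}\log(1/\delta)$.
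\end{enumerate}
At weak coupling, the long life of the unit vortex claimed in \cite{Li} is therefore real, and its cause is an adiabatic invariant.

\appendix
\section{Details of Analytical Methods}

\subsection{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Let $\mathcal X=C([0,T];L^2)\cap L^{8/3}([0,T];L^4)$. We use the Strichartz estimates for the harmonic oscillator,
\[
\|e^{-itH}u\|_{\mathcal X}\le C\|u\|_2,\qquad
\Bigl\|\int_0^te^{-i(t-s)H}G(s)\,ds\Bigr\|_{\mathcal X}\le C\|G\|_{L^{8/5}_tL^{4/3}_x}.
\]
They hold on short intervals \cite[Sec.~9.2]{Caz}, and hence on $[0,T]$ by subdivision.

Let $\mathcal Z$ be the space of $\psi$ such that $\psi$, $x_j\psi$ and $\partial_j\psi$ lie in $\mathcal X$. The creation and annihilation operators commute with $e^{-itH}$ up to a phase, and they span the same space as the $x_j$ and $\partial_j$. Hence $\|e^{-itH}u\|_{\mathcal Z}\le C\|u\|$, and the second estimate has the corresponding weighted version. For $O\in\{1,x_j,\partial_j\}$, H\"older's inequality gives
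\[
\|O(\psi_1\bar\psi_2\psi_3)\|_{L^{8/5}_tL^{4/3}_x}
\le C\sum_i\|O\psi_i\|_{L^{8/3}_tL^4_x}\prod_{k\ne i}\|\psi_k\|_{L^\infty_tL^4_x}.
\]
Since $\Sigma\subset L^4$, the real trilinear map
\[
\mathcal T(\psi_1,\psi_2,\psi_3)=-i\int_0^te^{-i(t-s)H}(\psi_1\bar\psi_2\psi_3)\,ds
\]
is bounded on $\mathcal Z$.

Now iterate $\psi=e^{-itH}u+g\mathcal T(\psi,\psi,\psi)$. The coefficient of $g^k$ is a sum over at most $7^k$ ternary trees. Each tree contains $k$ factors $\mathcal T$ and $2k+1$ factors $e^{-itH}u$. This gives the bound $C_0^k$ and the convergence of the series. At $t=T$ the first coefficient is $-iTN(u)$.

Finally, $\xi=DS_g^t(u)w$ belongs to $C([0,T];\Sigma)\cap C^1([0,T];\Sigma^*)$ and solves
\[
i\partial_t\xi=H\xi+g(2|\psi|^2\xi+\psi^2\bar\xi).
\]
The operator on the right is symmetric for $\re\ip\cdot\cdot$. So $\omega(\xi_1,\xi_2)$ is constant for any two such solutions. \qed

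\subsection{Proof of Proposition~\ref{prop:log}}\label{app:log}

\textbf{The logarithm.} For a homogeneous polynomial $p_k$ of degree $k$, multilinear expansion gives
\begin{equation}\label{comp}
|p_k\circ\Phi-p_k|_\rho\le\bigl((1+a)^k-1\bigr)|p_k|_\rho .
\end{equation}
For $k\le m$, let $\mathcal P_k$ be the Banach space of polynomials $Y\to Y$ of degree at most $k$ that vanish at $0$, with norm $|\cdot|_\rho$. Let $\cC_kp$ be $p\circ\Phi$ truncated at degree $k$. Truncation does not increase the norm, and $ka\le\frac14$. Therefore
\[
\|\cC_k-I\|\le e^{ka}-1\le\tfrac43ka\le\tfrac13,\qquad\|\log\cC_k\|\le2ka ,
\]
where the logarithm is defined by its power series. Since $\Phi(0)=0$, truncation from $\mathcal P_m$ to $\mathcal P_k$ intertwines $\cC_m$ and $\cC_k$. Define
\[
\Psi^s=\exp(s\log\cC_m)\id,\qquad
X=\partial_s\Psi^s|_{s=0}=\sum_{j\ge1}\frac{(-1)^{j-1}}j(\cC_m-I)^{j-1}f_{\le m},
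\]
where $f_{\le m}$ is $f$ truncated at degree $m$.

The series gives $|X|_\rho\le\frac32a\rho$. For $k\le m$, the parts of degree $k$ satisfy
\[
|X_k-f_k|_\rho\le\tfrac12\sum_{j\ge2}\bigl(\tfrac43ka\bigr)^{j-1}a\rho\le ka^2\rho .
\]
For $k>m$ we have $X_k=0$ and $|f_k|_\rho\le a\rho\le4ka^2\rho$. Summing with weights $2^{-k}$ gives $|X-f|_{\rho/2}\le8a^2\rho$. Put
\[
h(v)=\int_0^1\omega(X(sv),v)\,ds=\sum_{k=1}^m\frac{\omega(X_k(v),v)}{k+1}.
\]
Then $|h|_\rho\le\frac32a\rho^2$, and \eqref{close} follows.

\textbf{Two identities.} For integers $s\ge0$, the polynomial $\Psi^s$ is the Taylor polynomial of the $s$-th iterate of $\Phi$. For such $s$, therefore,
\begin{align}
\omega\bigl(D\Psi^s(v)w_1,D\Psi^s(v)w_2\bigr)&=\omega(w_1,w_2)&&\text{through degree $m-1$ in $v$},\label{id1}\\
\Phi(\Psi^s(v))&=\Psi^s(\Phi(v))&&\text{through degree $m$ in $v$}.\label{id2}
\end{align}
We extend these identities to all real $s$.

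The degree-$k$ part of $\Psi^s$ is a power series in $s$ whose $j$-th coefficient has norm at most $\rho(2ka)^j/j!$. Each homogeneous component of \eqref{id1} or \eqref{id2} is a finite sum of multilinear expressions in such parts. In each expression, their degrees add up to at most $m+1$.

Fix $v,w_1,w_2$, and apply a bounded real linear functional in the case of \eqref{id2}. In each degree, the difference of the two sides then extends to an entire function of $s$ bounded by a constant times $e^{2a(m+1)|s|}$. Here $2a(m+1)\le1$. Carlson's theorem \cite[Sec.~5.8]{Titchmarsh} states that an entire function of exponential type less than $\pi$ that vanishes at $0,1,2,\dots$ is identically zero. So both identities hold for all real $s$.

\textbf{Almost conservation.} Differentiate \eqref{id1} at $s=0$. Since $DX$ has degree at most $m-1$, the form $\omega(DX(v)w_1,w_2)$ is exactly symmetric in $w_1,w_2$. The one-form $\omega(X(v),\cdot)$ is thus closed, and $dh(v)w=\omega(X(v),w)$.

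Differentiating \eqref{id2} gives $X(\Phi(v))=D\Phi(v)X(v)+O(\|v\|^{m+1})$. Since $\Phi$ preserves $\omega$,
\[
d(h\circ\Phi)(v)w=\omega\bigl(X(\Phi(v)),D\Phi(v)w\bigr)=dh(v)w+O(\|v\|^{m+1}\|w\|).
\]
Hence $h\circ\Phi-h$ has no terms of degree below $m+2$. By \eqref{comp},
\[
|h\circ\Phi-h|_\rho\le\bigl(e^{(m+1)a}-1\bigr)|h|_\rho\le2a\rho^2 .
\]
These two facts give \eqref{drift}. \qed

\subsection{Counting the Vortices of an Array}\label{app:zeros}

Minimizers of \eqref{Imu} are known to have infinitely many zeros for small $\mu$ \cite{ABN,GGT,Schwinte}, and the bulk vortex density in rapid rotation is studied in \cite{Crystal}. We need only the following rough count. We include a proof for completeness.

\begin{lemma}\label{lem:zeros}
There are $b,D,\mu_0>0$ such that, for $\mu\le\mu_0$, the entire factor $\Theta$ of each element of $\cG_\mu$ has at least $b\mu^{-1/2}$ zeros in $|\zeta|\le D\mu^{-1/4}$, counted with multiplicity.
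\end{lemma}

\begin{proof}
Let $\ell=\mu^{-1/4}\ge1$ and $M=\lceil\ell^2\rceil$. Use the trial function $M^{-1/2}\sum_{k<M}e^{i\alpha_k}\varphi_k$, with independent uniform phases. The density $\varrho=M^{-1}\sum_{k<M}|\varphi_k|^2$ has integral $1$. It is bounded by $C/M$, because $\sum_k|\varphi_k|^2=\chi^2/\pi$. The mean value of $U$ is at most $\int\varrho^2\le C/M$, and the linear energy is at most $M/2$. Thus $I_\mu\le C\ell^{-2}$.

For a minimizer, the planar factor $u_\perp=\Theta e^{-r^2/2}$ therefore satisfies
\[
\int|u_\perp|^2=1,\qquad\int r^2|u_\perp|^2\le C\ell^2,\qquad
\int|u_\perp|^4\le C\ell^{-2},\qquad|u_\perp|\le1 .
\]
Choose a constant $D$ such that the disc $r\le D\ell/2$ contains mass at least $\frac34$. The part of this disc where $|u_\perp|^2\ge1/(\pi D^2\ell^2)$ contains mass at least $\frac12$. By the Cauchy--Schwarz inequality, its area is at least $c\ell^2$.

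Suppose that along some sequence $\ell\to\infty$ there are only $o(\ell^2)$ zeros in $|\zeta|\le D\ell$. The subharmonic functions $p_\ell(\xi)=\ell^{-2}\log|\Theta(\ell\xi)|$ satisfy $p_\ell\le|\xi|^2/2$. They also satisfy $p_\ell\ge|\xi|^2/2-o(1)$ on subsets of $\{|\xi|\le D/2\}$ of area at least $c$.

A sequence of subharmonic functions on the plane that is locally uniformly bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ \cite[Thm.~4.1.9]{Hormander}. The lower bound excludes the first case. Let $p$ be a limit.

By convergence in measure, the set where $|p-|\xi|^2/2|\le\epsilon$ in the disc $|\xi|\le D/2$ has area at least $c$, for every $\epsilon>0$. Hence $p=|\xi|^2/2$ on a set of positive area. On the other hand, $\nabla^2p_\ell$ is $2\pi\ell^{-2}$ times the counting measure of the rescaled zeros. So $p$ is harmonic in $|\xi|<D$. The real-analytic function $p-|\xi|^2/2$ vanishes on a set of positive area, and therefore on the whole disc. This is impossible, since its Laplacian is $-2$.
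\end{proof}

\section*{Code and Data Availability}
All results are analytical. No simulations were run and no data were generated.

\end{document}
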